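\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\DeclareMathAlphabet{\mathpzc}{OT1}{pzc}{m}{it}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Motzkin path decomposition]
{A short proof of the Motzkin path decomposition\\ of the free product of functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenczewski showed that the free product of normalized linear functionals is a sum of functionals indexed by Motzkin paths, and that the constant paths alone give the boolean product. The summands are mixed moments of {\it orthogonal replicas}, which live in an infinite tensor product. We derive this theorem, for an arbitrary family of noncommutative probability spaces, from one two-term recursion which is read off from the definition of a replica. A single induction then shows both that only Motzkin paths contribute and that their contributions add up to the free product. Iterating the same recursion gives the formula for the summands in terms of boolean cumulants.
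\end{abstract}

\maketitle

\section{Introduction}

The free product of functionals of Avitzour \cite{Av} and Voiculescu \cite{V} and the boolean product \cite{SW} can both be computed inside a tensor product. In the construction of Lenczewski \cite{L1,L2}, a variable $a$ is replaced by a sequence of {\it orthogonal replicas} $a(1),a(2),\ldots$, and moments are taken with respect to a tensor product functional $\Phi$. The main theorem of \cite{L4}, Theorem 5.1 there, identifies the sequences of replicas which matter. In terms of moments, it states that
\begin{equation}\label{main}
(\star_{i\in I}\varphi_i)(a_1\cdots a_n)=\sum_{j_1\cdots j_n\in\mathpzc{M}_n}\Phi\big(a_1(j_1)\cdots a_n(j_n)\big)
\end{equation}
for $a_k\in\mathcal{A}_{i_k}$ with $i_1\neq\cdots\neq i_n$, where $\mathpzc{M}_n$ is the set of reduced Motzkin words of length $n$, and that the term of the word $1^n$ is the moment under the boolean product. The theorem has since been applied to free cumulants \cite{L5} and to infinitesimal freeness \cite{L6}. Both papers quote it from \cite{L4}, which contains the only proof known to us.

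That proof has three stages. First, a freeness property and a rule for deleting replicas of units are established \cite[Lemma 3.1]{L4}. Next, the indices $j_k$ are traced through repeated centerings, deletions of units and mergers of neighbors, to show that other words contribute nothing \cite[Proposition 5.1]{L4}. Finally, sums over $\mathpzc{M}_n$ and $\mathpzc{M}_{n-1}$ are compared, to show that the right-hand side of \eqref{main} is compatible with the identification of units. One can replace the last stage by the freeness theorem of \cite{L1,L2}, but the first two remain.

We replace all three stages by one induction. The idea is to prove a little more than \eqref{main}, by allowing an alternating word $y$ of centered variables to stand to the right of $a_n$ on both sides. In front of such a word exactly one replica of $a_n$ survives, and it is absorbed into $y$ by the same rule as $a_n$ itself is in the free product. This gives the equality. Moreover, the replica $a_n(j)$ accepts and produces only words of length $j-1$ or $j$, which gives the Motzkin condition. We use only the definitions of the two sides of \eqref{main}. In particular, we need no representation, no infinite series of replicas, no orthogonality relations and no cumulants, and the identification of units does not have to be checked.

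The ingredients have the following origins. The absorption rule in the free product is the one behind Voiculescu's action on the free product of Hilbert spaces \cite{V}. Tensors in which successive centered letters occupy successive levels appear in the proof of \cite[Lemma 3.1]{L4} and, earlier, in the GNS construction for the hierarchy of freeness of Franz, Lenczewski and Sch\"urmann \cite{FLS} (see also \cite{FL}). Our Lemma 3.1 is a scalar, purely algebraic counterpart of that picture. Related decompositions of free random variables were studied in \cite{ALS,L3}, and the passage from three-term recursions to Motzkin paths is classical \cite{F}. The theorems below are due to Lenczewski, and our contribution is the shorter route to them.

Section 2 fixes the notation. In Section 3, we recall the replicas and prove the recursion. The decomposition theorem is proved in Section 4. Section 5, which is not needed for that proof, obtains the boolean cumulant formula \cite[Theorem 8.1]{L4} from the same recursion.

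\section{Preliminaries}

Throughout, $I$ is an arbitrary set and $(\mathcal{A}_i,\varphi_i)$, $i\in I$, are noncommutative probability spaces. Thus, $\mathcal{A}_i$ is a complex algebra with unit $1_i$ and $\varphi_i$ is a linear functional with $\varphi_i(1_i)=1$. An element $a\in\mathcal{A}_i$ is always considered together with its {\it label} $i$, and we put $a^{\circ}=a-\varphi_i(a)1_i$. We write $\mathbb{N}=\{1,2,\ldots\}$.

\begin{Definition}
{\rm A {\it centered word} of length $|y|=m\geq 0$ is a sequence $y=(y_m,\ldots,y_1)$, where $y_k\in{\rm Ker}(\varphi_{l_k})$ and $l_m\neq\cdots\neq l_1$, that is, neighboring labels differ. We denote by $\overline{y}=y_m\cdots y_1$ its product in the free product with identified units $\star_{i\in I}\mathcal{A}_i$, with $\overline{\varnothing}=1$. The {\it free product} $\varphi=\star_{i\in I}\varphi_i$ is the linear functional on this algebra determined by
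\begin{equation}\label{free}
\varphi(\overline{y})=\delta_{|y|,0}
\end{equation}
for all centered words $y$.}
\end{Definition}

The free product without identification of units is $\mathcal{A}=\bigoplus_{n\geq 0}F_n$, where $F_0=\mathbb{C}1_{\mathcal{A}}$ and
$$
F_n=\bigoplus_{i_1\neq\cdots\neq i_n}\mathcal{A}_{i_1}\otimes\cdots\otimes\mathcal{A}_{i_n}.
$$
Simple tensors in $F_n$ are written as $a_1\cdots a_n$ and called {\it alternating products}. We denote by $\tau:\mathcal{A}\rightarrow\star_{i\in I}\mathcal{A}_i$ the unital homomorphism which identifies the units. The {\it boolean product} $\diamond_{i\in I}\varphi_i$ is the normalized linear functional on $\mathcal{A}$ which takes the value $\varphi_{i_1}(a_1)\cdots\varphi_{i_n}(a_n)$ on each alternating product.

\begin{Definition}
{\rm A word $w=j_1\cdots j_n\in\mathbb{N}^n$, where $n\geq 1$, is a {\it reduced Motzkin word} if $j_1=j_n=1$ and $|j_{k+1}-j_k|\leq 1$ for $1\leq k<n$. Equivalently, the numbers $j_k-1$ are the successive heights of a Motzkin path. These words form the set $\mathpzc{M}_n$, and we put
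$$
\mathpzc{M}^{*}=\{\varnothing\}\cup\bigcup_{n\geq 1}\mathpzc{M}_n,\qquad
\mathpzc{B}^{*}=\{\varnothing\}\cup\{1^n:n\geq 1\}.
$$}
\end{Definition}

\section{Orthogonal replicas}

We recall the setting of \cite[Definition 3.1 and Remark 3.2]{L4}.
\begin{enumerate}[(a)]
\item
The algebra $\widetilde{\mathcal{A}}_i$ is obtained by freely adjoining an idempotent $p_i$ to $\mathcal{A}_i$, and $\varphi_i$ is extended to it by
$$
\widetilde{\varphi}_i(c_0p_ic_1\cdots p_ic_r)=\varphi_i(c_0)\varphi_i(c_1)\cdots\varphi_i(c_r),
$$
where $r\geq 0$ and $c_0,\ldots,c_r\in\mathcal{A}_i$, units being allowed. All we shall use about this extension is that
\begin{equation}\label{ext}
\widetilde{\varphi}_i(u\,p_i\,c)=\widetilde{\varphi}_i(u)\,\varphi_i(c)
\qquad{\rm for}\;\;u\in\widetilde{\mathcal{A}}_i,\;c\in\mathcal{A}_i.
\end{equation}
\item
The algebra $\mathcal{A}_{\otimes}=\bigotimes_{i\in I}\widetilde{\mathcal{A}}_i^{\otimes\infty}$ has a copy of $\widetilde{\mathcal{A}}_i$ at each {\it site} $(i,j)\in I\times\mathbb{N}$. It is spanned by the simple tensors whose entry at $(i,j)$ is $1_i$ or $p_i$ for all but finitely many sites, and these are multiplied site by site. The functional $\Phi=\bigotimes_{i\in I}\widetilde{\varphi}_i^{\otimes\infty}$ sends a simple tensor to the product of the values of the $\widetilde{\varphi}_i$ on its entries.
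\item
For $a\in\mathcal{A}_i$ and $j\in\mathbb{N}$, the tensor $\iota_j(a)$ has $a$ at the site $(i,j)$ and units elsewhere. The tensor $P_i(j)$ has $p_l$ at every site $(l,h)$ with $l\neq i$ and $h\geq j$, and units elsewhere. We put $P_i(0)=0$.
\end{enumerate}

\begin{Definition}
{\rm The {\it orthogonal replica} of $a\in\mathcal{A}_i$ of {\it color} $j\in\mathbb{N}$ is
$$
a(j)=\iota_j(a)\big(P_i(j)-P_i(j-1)\big).
$$}
\end{Definition}

To a centered word $y=(y_m,\ldots,y_1)$ we assign the tensor
$$
[y]=\iota_m(y_m)\cdots\iota_1(y_1),\qquad [\varnothing]=1.
$$
Its letters occupy different sites, so that
\begin{equation}\label{vac}
\Phi([y])=\delta_{|y|,0}.
\end{equation}

\begin{Definition}
{\rm Let $y$ be a centered word and let $i\in I$. If the leftmost letter of $y$ has label $i$, let $b$ be this letter and let $x$ be the rest of $y$. Otherwise, and also if $y$ is empty, let $b=1_i$ and $x=y$. We call $(b,x)$ the {\it $i$-splitting} of $y$.}
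\end{Definition}

In either case, $x$ is a centered word which does not begin with the label $i$, and with $d=|x|+1$ we have
\begin{equation}\label{split}
\overline{y}=b\,\overline{x},\qquad [y]=\iota_d(b)[x],\qquad |y|\in\{d-1,d\}.
\end{equation}

\begin{Lemma}
Let $a\in\mathcal{A}_i$, let $(b,x)$ be the $i$-splitting of a centered word $y$, and let $x'$ be the centered word $((ab)^{\circ},x)$, of length $d=|x|+1$. Then
\begin{equation}\label{recfree}
a\,\overline{y}=\varphi_i(ab)\,\overline{x}+\overline{x'}
\end{equation}
and, for all $z\in\mathcal{A}_{\otimes}$ and $j\in\mathbb{N}$,
\begin{equation}\label{rec}
\Phi\big(z\,a(j)\,[y]\big)=\delta_{j,d}\,\Big(\varphi_i(ab)\,\Phi\big(z[x]\big)+\Phi\big(z[x']\big)\Big).
\end{equation}
\end{Lemma}
\noindent{\it Proof.}
Since $ab=\varphi_i(ab)1_i+(ab)^{\circ}$, formulas \eqref{split} give \eqref{recfree}, as well as
\begin{equation}\label{rectensor}
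\iota_d(a)[y]=\varphi_i(ab)[x]+[x'].
\end{equation}
We claim that, for every $z\in\mathcal{A}_{\otimes}$,
$$
\Phi\big(zP_i(j)[y]\big)=
\begin{cases}
\Phi(z[y]) & {\rm if}\;\; j\geq d,\\
0 & {\rm if}\;\; 0\leq j<d.
\end{cases}
$$
We may assume that $z$ is a simple tensor and apply \eqref{ext} site by site. The letters of $x$ sit at colors below $d$, and $b$ sits at a site with label $i$. Hence, if $j\geq d$, every idempotent $p_l$ in $P_i(j)$ is followed by a unit in $[y]$ and can be erased. If $1\leq j<d$, the leftmost letter of $x$ sits at a site $(l,d-1)$ with $l\neq i$, where $P_i(j)$ has the entry $p_l$. This letter is centered, so its site contributes the factor zero. The case $j=0$ is trivial, and the claim is proved.

Applying the claim to $j$ and $j-1$, with $z\iota_j(a)$ in place of $z$, and subtracting, we get $\Phi(z\,a(j)[y])=\delta_{j,d}\,\Phi(z\,\iota_d(a)[y])$. By \eqref{rectensor}, this is \eqref{rec}.
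\hfill$\blacksquare$

\begin{Example}
{\rm Let $a_1,a_3\in\mathcal{A}_1$ and $a_2\in\mathcal{A}_2$. Three applications of \eqref{rec} give
\begin{align*}
\Phi\big(a_1(1)a_2(2)a_3(1)\big)&=\Phi\big(a_1(1)a_2(2)[a_3^{\circ}]\big)\\
&=\varphi_2(a_2)\,\Phi\big(a_1(1)[a_3^{\circ}]\big)=\varphi_2(a_2)\,\varphi_1(a_1a_3^{\circ}).
\end{align*}
In the first step, the term with $[\varnothing]$ drops out since it would require $a_2$ to have color $1$. In the second, the term with $[a_2^{\circ},a_3^{\circ}]$ drops out since it would require $a_1$ to have color $3$. The word $111$ contributes $\varphi_1(a_1)\varphi_2(a_2)\varphi_1(a_3)$, and the two contributions add up to $\varphi_2(a_2)\varphi_1(a_1a_3)=\varphi(a_1a_2a_3)$.}
\end{Example}

\section{Motzkin functionals}

Given $a_1\in\mathcal{A}_{i_1},\ldots,a_n\in\mathcal{A}_{i_n}$, we write
$$
z(j_1\cdots j_k)=a_1(j_1)\cdots a_k(j_k)\quad{\rm for}\;\;k\leq n,\qquad z(\varnothing)=1.
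$$
The following proposition is the strengthened form of \eqref{main}. Its labels $i_1,\ldots,i_n$ need not alternate.

\begin{Proposition}
For every $n\geq 0$ and every centered word $y$, the following hold.
\begin{enumerate}
\item
If $n\geq 1$, $w=j_1\cdots j_n\in\mathbb{N}^n$ and $\Phi(z(w)[y])\neq 0$, then
$$
j_1=1,\qquad |j_{k+1}-j_k|\leq 1\;\;(1\leq k<n),\qquad |y|\in\{j_n-1,j_n\}.
$$
\item
We have
$$
\sum_{w\in\mathbb{N}^n}\Phi\big(z(w)[y]\big)=\varphi(a_1\cdots a_n\overline{y}),
$$
where, by {\rm (1)}, only finitely many terms are nonzero.
\end{enumerate}
\end{Proposition}
\noindent{\it Proof.}
We use induction on $n$, for all $y$ at once. For $n=0$, assertion (1) is void and (2) follows from \eqref{free} and \eqref{vac}. Let $n\geq 1$ and write $w=w'j_n$. Lemma 3.1 with $a=a_n$ gives
\begin{equation}\label{step}
\Phi\big(z(w)[y]\big)=\delta_{j_n,d}\Big(\varphi_{i_n}(a_nb)\,\Phi\big(z(w')[x]\big)+\Phi\big(z(w')[x']\big)\Big),
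\end{equation}
where $b$, $x$, $x'$ and $d$ do not depend on $w$.

Suppose that \eqref{step} is nonzero. Then $j_n=d$, and $\Phi(z(w')[u])\neq 0$ for some $u\in\{x,x'\}$. Both $|y|$ and $|u|$ belong to $\{d-1,d\}=\{j_n-1,j_n\}$. If $n=1$, then $|u|=0$ by \eqref{vac}, and so $j_1=1$. If $n>1$, the inductive hypothesis gives the required conditions on $w'$, together with $|u|\in\{j_{n-1}-1,j_{n-1}\}$. Hence $|j_n-j_{n-1}|\leq 1$, which proves (1).

Now sum \eqref{step} over $j_n$ and $w'$. By the inductive hypothesis, the result is
$$
\varphi_{i_n}(a_nb)\,\varphi(a_1\cdots a_{n-1}\overline{x})+\varphi(a_1\cdots a_{n-1}\overline{x'}),
$$
which equals $\varphi(a_1\cdots a_n\overline{y})$ by \eqref{recfree}. This proves (2).
\hfill$\blacksquare$

\begin{Definition}
{\rm For $w\in\mathpzc{M}_n$, the {\it Motzkin functional} $\psi(w)$ of \cite{L4} is the linear functional on $\mathcal{A}$ which vanishes on $F_m$ for $m\neq n$ and is given on alternating products of length $n$ by
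$$
\psi(w)(a_1\cdots a_n)=\Phi(z(w)).
$$
The functional $\psi(\varnothing)$ maps $1_{\mathcal{A}}$ to $1$ and vanishes on $F_m$ for $m\geq 1$.}
\end{Definition}

\begin{Theorem}
For any family $\{(\mathcal{A}_i,\varphi_i):i\in I\}$ of noncommutative probability spaces,
$$
(\star_{i\in I}\varphi_i)\circ\tau=\sum_{w\in\mathpzc{M}^{*}}\psi(w)
\qquad{\it and}\qquad
\diamond_{i\in I}\varphi_i=\sum_{w\in\mathpzc{B}^{*}}\psi(w).
$$
\end{Theorem}
\noindent{\it Proof.}
All four functionals map $1_{\mathcal{A}}$ to $1$, so it suffices to evaluate them on an alternating product $a_1\cdots a_n$, where $n\geq 1$.

Take $y=\varnothing$ in Proposition 4.1. The condition $0\in\{j_n-1,j_n\}$ means that $j_n=1$, so (1) says that $\Phi(z(w))=0$ unless $w\in\mathpzc{M}_n$. Then (2) is the first identity.

For the second, \eqref{rec} with $y=\varnothing$ gives
$$
\Phi\big(z(1^n)\big)=\varphi_{i_n}(a_n)\,\Phi\big(z(1^{n-1})\big)+\Phi\big(z(1^{n-1})[a_n^{\circ}]\big).
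$$
The last term vanishes. For $n=1$, this is \eqref{vac}. For $n>1$, it follows from \eqref{rec} applied to $a_{n-1}(1)$, since $i_{n-1}\neq i_n$ makes $d=2$. By induction, $\Phi(z(1^n))=\varphi_{i_1}(a_1)\cdots\varphi_{i_n}(a_n)$.
\hfill$\blacksquare$

\section{Boolean cumulant formula}

If we iterate \eqref{rec} without summing over colors, we obtain the value of each term of \eqref{main}. The bookkeeping is the usual one for moments of operators on free product spaces, as in the work of Jekel and Liu \cite{JL}.

The {\it boolean cumulants} $\beta_r$ of $(\mathcal{A}_i,\varphi_i)$ are defined by writing moments as sums over interval partitions. Separating the last interval gives the equivalent recursion
\begin{equation}\label{bool}
\varphi_i(c_1\cdots c_r)=\sum_{s=1}^{r}\varphi_i(c_1\cdots c_{s-1})\,\beta_{r-s+1}(c_s,\ldots,c_r).
\end{equation}
For elements of $\mathcal{A}_i$, put $\langle c\rangle=c$ and $\langle c_1,\ldots,c_r\rangle=c_1\langle c_2,\ldots,c_r\rangle^{\circ}$. The following fact is well known; compare \cite[Proposition 3.1]{L4}.

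\begin{Lemma}
For $c_1,\ldots,c_r\in\mathcal{A}_i$, we have $\varphi_i(\langle c_1,\ldots,c_r\rangle)=\beta_r(c_1,\ldots,c_r)$.
\end{Lemma}
\noindent{\it Proof.}
Splitting $\langle c_s,\ldots,c_r\rangle$ into its scalar and centered parts, successively for $s=r,\ldots,2$, we get
$$
c_1\cdots c_r=\langle c_1,\ldots,c_r\rangle+\sum_{s=2}^{r}c_1\cdots c_{s-1}\,\varphi_i(\langle c_s,\ldots,c_r\rangle).
$$
Applying $\varphi_i$ yields the recursion \eqref{bool}, which determines the cumulants.
\hfill$\blacksquare$

\medskip
In a noncrossing partition, a block $U$ is an {\it outer block} of a block $V$ if $\min U<\min V$ and $\max V<\max U$. The outer blocks of $V$ are nested, and the innermost one is its {\it nearest outer block}. The {\it depth} of $V$ is one plus the number of its outer blocks.

\begin{Definition}
{\rm Let $\ell=(i_1,\ldots,i_n)$ and give the number $k$ the label $i_k$. We denote by ${\rm NC}(n,\ell)$ the set of noncrossing partitions of $\{1,\ldots,n\}$ in which the label is constant on each block and no block has the same label as its nearest outer block. For $w=j_1\cdots j_n$, we denote by $\mathcal{M}(w,\ell)$ the set of those $\pi\in{\rm NC}(n,\ell)$ in which each $k$ lies in a block of depth $j_k$.}
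\end{Definition}

For a set $V=\{k_1<\cdots<k_r\}$ with constant label, we abbreviate
$$
a_V=\langle a_{k_1},\ldots,a_{k_r}\rangle,\qquad \beta(V)=\beta_r(a_{k_1},\ldots,a_{k_r}).
$$

\begin{Theorem}
Let $a_k\in\mathcal{A}_{i_k}$ for $k=1,\ldots,n$, where $\ell=(i_1,\ldots,i_n)$ is arbitrary. For every $w\in\mathbb{N}^n$,
$$
\Phi(z(w))=\sum_{\pi\in\mathcal{M}(w,\ell)}\;\prod_{V\in\pi}\beta(V).
$$
\end{Theorem}
\noindent{\it Proof.}
Starting from $y=\varnothing$, apply \eqref{rec} to $a_k(j_k)$ in steps $k=n,\ldots,1$. This produces one term for each $S\subseteq\{1,\ldots,n\}$, where $S$ is the set of steps at which $x$ is chosen rather than $x'$. To describe this term, we keep a stack of sets, initially empty. At step $k$, we add $k$ to the top set if there is one and its label is $i_k$, and otherwise we put $\{k\}$ on top. Let $V$ be the resulting top set and $d_k$ the resulting height of the stack. If $k\in S$, we then remove $V$.

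Between steps, the letters of the current centered word are the $a_U^{\circ}$, with $U$ running through the stack from top to bottom. Indeed, if this holds before step $k$, then in Lemma 3.1 we have $a_kb=a_V$ and $d=d_k$. The step therefore either leaves the letter $a_V^{\circ}$ or, by Lemma 5.1, produces the factor $\beta(V)$ instead. By \eqref{vac}, only those $S$ for which the stack ends empty contribute. For such $S$, the removed sets form a partition $\pi$, the set $S$ consists of the minima of its blocks, and the term equals
$$
\prod_{k=1}^{n}\delta_{j_k,d_k}\prod_{V\in\pi}\beta(V).
$$
It remains to show that $d_k$ is the depth of the block containing $k$ and that the partitions so obtained are exactly those in ${\rm NC}(n,\ell)$.

A block $V$ is built from step $\max V$ to step $\min V$, and meanwhile the sets beneath it receive no elements. Hence $\pi$ is noncrossing, and the sets beneath $V$ are precisely those which grow into its outer blocks. Thus $d_k$ is the depth of $V$ for $k\in V$. The set directly beneath $V$ has a different label, since otherwise $\max V$ would have been added to it. Therefore, $\pi\in{\rm NC}(n,\ell)$.

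Conversely, let $\pi\in{\rm NC}(n,\ell)$ and let $S$ be the set of minima of its blocks. We claim that, just before step $k$, the stack consists of the sets $U\cap\{k+1,\ldots,n\}$ for the blocks $U$ with $\min U\leq k<\max U$, the innermost being on top. This is clear for $k=n$. Assume it for $k$, and let $V$ be the block containing $k$. If $k<\max V$, then $V$ is the innermost of these blocks because $\pi$ is noncrossing, and $k$ is added to its set. If $k=\max V$, then these blocks are the outer blocks of $V$. The stack is then empty or its top label differs from $i_k$, so a new set is started. In both cases, the top set is removed exactly when $k=\min V$. This proves the claim for $k-1$, and it follows that $S$ produces $\pi$.
\hfill$\blacksquare$

\medskip
Summing over $w$ and using Proposition 4.1, we recover the formula
$$
\varphi(a_1\cdots a_n)=\sum_{\pi\in{\rm NC}(n,\ell)}\;\prod_{V\in\pi}\beta(V)
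$$
of F\'evrier, Mastnak, Nica and Szpojankowski \cite{FMNS} and of Jekel and Liu \cite{JL}, as in \cite[Corollary 8.1]{L4}.

\end{document}
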